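\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{higmansthm}{Higman's Theorem}

\DeclareMathOperator{\Prof}{Prof}
\DeclareMathOperator{\lev}{lev}
\newcommand{\zpm}{0/\mathord{\pm} 1}

\title{A short proof of the forest criterion\\ for profile classes of permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Murphy and Vatter proved that the profile class (or monotone grid class) of a
$\zpm$ matrix is partially well-ordered precisely when the bipartite graph of
the matrix is a forest.  We give a short proof of both directions, assuming only
Higman's Theorem for finite alphabets.  For a forest, comparing the numbers of
vertices and edges yields an encoding by words.  For a cycle, we write down an
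infinite antichain in coordinates.  A pigeonhole argument takes the place of the
hardest step in the original proof, the uniqueness of partitions.
\end{abstract}

\section{Introduction}

Infinite antichains of permutations have been known since the work of
Tarjan~\cite{tarjan} and Pratt~\cite{pratt}, so one would like to recognize the
sets of permutations that contain none.  Atkinson, Murphy, and
Ru\v{s}kuc~\cite{amr} found such a set for every $\pm1$ vector.  Murphy and
Vatter~\cite{mv} passed from vectors to $\zpm$ matrices, and showed that the
resulting profile class has no infinite antichain if and only if a graph attached
to the matrix is a forest.  We reprove their theorem in full.

The direction concerning forests has been simplified before.  Vatter and
Waton~\cite{vw} assign compatible signs to the rows and columns, use the signs to
define a map from words to permutations, and prove that this map is onto by
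showing that a family of linear orders has a common extension.  Albert, Atkinson,
Bouvel, Ru\v{s}kuc, and Vatter~\cite{aabrv} reach the same encoding through an
induction that moves the points onto line segments.  In Section~3 we also encode
by words, but the signs and the analysis of the orders are replaced by a single
count.

The larger saving is in the other direction, which is not treated in~\cite{vw}
and is quoted from~\cite{mv} in~\cite{aabrv}.  The proof in~\cite{mv} builds a
spiral by recursive insertion, reduces to cycles with an even number of $-1$s,
shows that every long spiral has exactly one partition into cells, and then
compares two spirals whose end points have been doubled.  These spirals reappear
as the \emph{coils} in the structure theory of Bevan, Brignall, and
Ru\v{s}kuc~\cite{bbr}.  In Section~4 we keep both the spiral and the idea of
doubling points, but we double every $n$th point.  It is then enough to control an
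embedding on one stretch between doubled points, and the pigeonhole principle
supplies such a stretch.  No partition has to be proved unique, and one formula
serves for all cycles.

A permutation $p$ \emph{contains} a permutation $q$, written $q\le p$, if some
subsequence of $p$ has its terms in the same relative order as those of $q$.  A
poset is \emph{partially well-ordered} if all of its strictly decreasing sequences
and all of its antichains are finite.  For permutations and for words only the
second condition is at issue.  The one result we use without proof is the
following.

\begin{higmansthm}[\cite{higman}]
The finite words over a finite alphabet are partially well-ordered by the
subsequence relation.
\end{higmansthm}

\section{Profile classes and point sets}

It will be convenient to allow real coordinates.  By a \emph{point set} we mean a
finite subset of $\mathbb{R}^2$ in which no two points agree in either coordinate.
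As in a matrix, the first coordinate runs downward and the second runs to the
right.  An \emph{embedding} of one point set in another is a map that preserves
the strict order in each coordinate.  Replacing coordinates by their ranks turns a
point set into $\{(i,p(i))\}$ for a unique permutation $p$, which it is said to
\emph{represent}.  Thus $q\le p$ if and only if a point set representing $q$ embeds
in one representing $p$.  A point set is \emph{increasing} or \emph{decreasing} if
its permutation is, and \emph{monotone} in either case.

Let $M$ be an $r\times s$ $\zpm$ matrix.  An \emph{$M$-partition} of a point set $P$
is a division of the plane into $r$ rows and $s$ columns, by horizontal and
vertical lines missing $P$, such that the part of $P$ in the cell $(k,\ell)$ is
empty if $M_{k,\ell}=0$, increasing if $M_{k,\ell}=1$, and decreasing if
$M_{k,\ell}=-1$.  Any cell is allowed to be empty.  The \emph{profile class}
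$\Prof(M)$ consists of the permutations represented by point sets that have an
$M$-partition.  This is the class defined in~\cite{mv}, now usually called the
monotone grid class of $M$.

The graph $G(M)$ has a vertex $x_k$ for each row, a vertex $y_\ell$ for each column,
and an edge $x_ky_\ell$ whenever $M_{k,\ell}\neq0$.  The next two sections prove the
two directions of the following theorem.

\begin{theorem}[Murphy and Vatter~\cite{mv}]\label{main}
For every finite $\zpm$ matrix $M$, the class $\Prof(M)$ is partially well-ordered
if and only if $G(M)$ is a forest.
\end{theorem}

\section{When the graph is a forest}

Given a point set with an $M$-partition, call a point a \emph{corner} if it is the
top or bottom point of its row, and also the leftmost or rightmost point of its
column.

\begin{lemma}\label{corner}
If $G(M)$ is a forest, then every nonempty point set with an $M$-partition has a
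corner.
\end{lemma}

\begin{proof}
Let each occupied row put one mark on its top point and one on its bottom point,
and let each occupied column put one mark on its leftmost point and one on its
rightmost point.  (A point may receive several marks.)  The occupied rows and
columns are the vertices, and the occupied cells the edges, of a nonempty forest.
This forest has more vertices than edges, so some cell receives at least three
marks.

By symmetry we may suppose that this cell has both marks of its column and a mark
of its row, the latter on the point $z$.  Then $z$ is the top or bottom point of the
cell.  The cell is monotone, so $z$ is also the leftmost or rightmost point of the
cell, and hence of the column.
\end{proof}

\begin{theorem}\label{forest}
If $G(M)$ is a forest, then $\Prof(M)$ is partially well-ordered.
\end{theorem}

\begin{proof}
Represent a member of $\Prof(M)$ by a point set with an $M$-partition.  By removing
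corners one at a time, list its points as $z_1,\dots,z_n$ so that each $z_a$ is a
corner of $\{z_a,\dots,z_n\}$.  Form a word whose $a$th letter records the cell of
$z_a$, together with one of ``top'' and ``bottom'' and one of ``leftmost'' and
``rightmost'' that describe $z_a$ at the time of its removal.  There are at most
$4rs$ possible letters.

For $a<b$, the letters of $z_a$ and $z_b$ determine which of the two points is
higher.  If their rows differ then the rows decide, and otherwise $z_a$ is higher
exactly when its letter says ``top.''  In the same way the letters determine which
point is further left.  So if the word of $q$ is a subsequence of the word of $p$,
then matching the corresponding points gives an embedding, and $q\le p$.  Higman's
Theorem now rules out an infinite antichain.
\end{proof}

\section{When the graph is not a forest}

Suppose now that $G(M)$ has a cycle, of length $c\ge4$.  We place points along a
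spiral that follows the cycle, and obtain $P_n$ by doubling every $n$th point of a
long piece of it.  We then show that an embedding of $P_m$ in $P_n$ has to act as a
shift along the spiral on some stretch between two consecutive doubled points,
which is impossible when $m<n$.

Let $v_0,v_1,v_2,\dots$ be the vertices met in walking repeatedly around the cycle.
Write $k_i$ for the index of the row or column $v_i$, and $\sigma_i$ for the entry of
$M$ belonging to the edge $v_iv_{i+1}$.  Define signs by $\varepsilon_0=1$ and
$\varepsilon_{i+1}=\sigma_i\varepsilon_i$.  The \emph{strip} $S_i$ consists of the
points of the plane whose first coordinate (if $v_i$ is a row) or second coordinate
(if $v_i$ is a column) equals
\[
k_i+\varepsilon_i/t\qquad\text{for some real } t>2.
\]
We call $t$ the \emph{depth} of the point in $S_i$.  It is a strictly monotone
function of that coordinate.

Put $d=c$ if $\varepsilon_c=1$, and $d=2c$ otherwise.  Since
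$\varepsilon_{i+c}=\varepsilon_c\varepsilon_i$, we have $S_i=S_j$ exactly when
$i\equiv j\pmod d$.  So there are $d$ strips, alternately horizontal and vertical,
and distinct parallel strips are disjoint.

For real $t>2$ and $i=\lfloor t\rfloor$, let
\[
z(t)=\text{the point of depth $t$ in $S_i$ and depth $t+2$ in $S_{i+1}$}.
\]
This point lies in no other strip.  We call $i$ its \emph{level}, and write
$\lev z(t)=i$.  For $n\ge2d$ define
\[
P_n=\{z(i): i=n,n+1,\dots,2dn\}\ \cup\ \{z(i+\tfrac12): i=n,2n,\dots,2dn\}.
\]
Thus a level between $n$ and $2dn$ has two points if it is a multiple of $n$, and one
point otherwise.

For example, let $M=\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$ and
take the cycle $y_1,x_1,y_2,x_2$.  Then $d=4$, and according as the level is $0$,
$1$, $2$, or $3$ modulo $4$, the point $z(t)$ is
\[
\bigl(1+\tfrac1{t+2},1+\tfrac1t\bigr),\quad
\bigl(1+\tfrac1t,2-\tfrac1{t+2}\bigr),\quad
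\bigl(2-\tfrac1{t+2},2-\tfrac1t\bigr),\quad
\bigl(2-\tfrac1t,1+\tfrac1{t+2}\bigr).
\]
This is the spiral behind the Widderschin antichain of~\cite{amr,mv}.

\begin{proposition}\label{member}
Each $P_n$ is a point set, and cutting the plane at half-integer coordinates gives
an $M$-partition of it.
\end{proposition}

\begin{proof}
The points $z(t)$ in $S_i$ are those of level $i$ or $i-1$ modulo $d$.  Their depths
are $t$ and $t+2$ respectively, with integer parts $i$ and $i+1$ modulo $d$.  These
depths are all different, so no two points share a coordinate.

The cell of the edge $v_iv_{i+1}$ receives the points of level $i$ modulo $c$, and
cells off the cycle receive nothing.  If $z(t)$ has level $j\equiv i\pmod c$ and
$u=\varepsilon_j/t$, then its coordinates corresponding to $v_i$ and $v_{i+1}$ are
\[
k_i+u\qquad\text{and}\qquad k_{i+1}+\sigma_i\,\frac{u}{1+2|u|}.
\]
As $u/(1+2|u|)$ is strictly increasing on $\mathbb{R}$, the cell is increasing when
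$\sigma_i=1$ and decreasing when $\sigma_i=-1$.
\end{proof}

For $b=1,\dots,d$, the $b$th \emph{block} of $P_m$ consists of its points with levels
from $(2b-1)m$ to $2bm$ inclusive.  A block spans $m+1\ge2d+1$ levels, of which the
first and last are doubled.

\begin{lemma}\label{block}
For every embedding $f:P_m\to P_n$ there is a block $B$ of $P_m$ such that
$f(B\cap S_i)\subseteq S_i$ for all $i$.
\end{lemma}

\begin{proof}
Read the points of $P_m$ from top to bottom.  Their images also run from top to
bottom, so the horizontal strip containing the image changes fewer than $d/2$ times.
At each change, draw a horizontal line between the two points of $P_m$ concerned.
Draw vertical lines in the same way.  Say that a line \emph{cuts} a block if it runs
along a strip and separates two points of the block lying in that strip.  A line
runs along at most one strip, at a single depth, while all depths in the $b$th block
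lie in $[(2b-1)m,\,2bm+3)$.  These intervals are disjoint, so each line cuts at most
one block.  There are $d$ blocks and fewer than $d$ lines, so some block $B$ is uncut.
Hence there is a map $g:\mathbb{Z}_d\to\mathbb{Z}_d$ with $S_{g(i)}$ parallel to $S_i$
and
\[
f(B\cap S_i)\subseteq S_{g(i)}.
\]

It remains to see that $g$ is the identity.  Let $i$ be any of the first $d$ levels of
$B$, so that $B$ contains $z(i)$, $z(i+1)$, and $z(i+1+d)$.  The image of $z(i)$ lies in
both $S_{g(i)}$ and $S_{g(i+1)}$, so $g(i+1)=g(i)\pm1$.  The three points have depths
$i+2$, $i+1$, and $i+1+d$ in $S_{i+1}$, so in one coordinate $z(i)$ lies between the
other two.  In the other coordinate it does not, since they lie in $S_{i+2}$ and it
does not.  The three points are therefore not monotone.  It follows that
$g(i+2)\ne g(i)$, for otherwise their images would all lie in
$S_{g(i)}\cap S_{g(i+1)}$, and so in one monotone cell.

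Thus $g(0),g(1),\dots$ walks around $\mathbb{Z}_d$ without turning back, and $g$ is a
bijection.  Because $f$ is an embedding, $g$ permutes the horizontal strips without
changing their order, so it fixes each of them.  The same holds for the vertical
strips.
\end{proof}

\begin{theorem}\label{cycle}
If $G(M)$ has a cycle, then the point sets $P_n$ with $n\ge2d$ represent an infinite
antichain in $\Prof(M)$.
\end{theorem}

\begin{proof}
They represent members of $\Prof(M)$ by Proposition~\ref{member}, and their sizes
strictly increase with $n$.  So it suffices to rule out an embedding $f:P_m\to P_n$
with $m<n$.  Given one, take $B$ from Lemma~\ref{block}.  On $B$, the map $f$ preserves
levels modulo $d$ and preserves the order of depths in each strip.

Consider any two points $z,z'$ of the spiral with $\lev z'\equiv\lev z+1\pmod d$.  In
their common strip, their depths have integer parts $\lev z+2$ and $\lev z'$
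respectively.  Hence
\[
\lev z'-\lev z\le1\ \text{ if $z$ is deeper,}\qquad
\lev z'-\lev z\ge d+1\ \text{ if $z'$ is deeper.}
\]
For $z\in B$ put $h(z)=\lev f(z)-\lev z$.  Applying this dichotomy to $z,z'\in B$ and
to their images gives
\begin{align*}
h(z')&\le h(z)\quad\text{if }\lev z'=\lev z+1,\\
h(z')&\ge h(z)\quad\text{if }\lev z'=\lev z+d+1.
\end{align*}
So whenever $z_0,\dots,z_{d+1}\in B$ have consecutive levels,
\[
h(z_0)\ge h(z_1)\ge\dots\ge h(z_{d+1})\ge h(z_0).
\]
Any two points of $B$ on adjacent levels belong to such a sequence, so $h$ is constant
on $B$.  As $f$ is injective, it sends the first and last levels of $B$ to two doubled
levels of $P_n$ that differ by $m$.  But the doubled levels of $P_n$ are multiples of
$n$, and $0<m<n$, a contradiction.
\end{proof}

Theorems~\ref{forest} and~\ref{cycle} together prove Theorem~\ref{main}.

\section{Concluding Remarks}

Several of the ingredients above have earlier sources.  Encoding by words and then
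applying Higman's Theorem is the strategy of~\cite{amr,mv,vw,aabrv}.  Jel\'inek,
Opler, and Pek\'arek~\cite{jop} also order the points of a forest class by means of
the extreme points of rows and columns, in order to bound a width parameter.  What we
add in Section~3 is the count of marks, which uses both ends of every row and column
and so needs no orientation of the matrix.

In Section~4, the use of half of a row or column as a strip is a coordinate version of
the matrix doubling in~\cite{mv}.  A single block is essentially one of the antichain
elements of~\cite{mv}, called an end-inflated coil in~\cite{bbr}, and the first
inequality for $h$ corresponds to a step in the final argument of~\cite{mv}.  The
principle that a few lines cannot cut many separated pieces is familiar from the fact
that long direct sums of $21$ escape every profile class; see Huczynska and
Vatter~\cite{hv}.  The step that we have not found elsewhere is to string $d$ blocks
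together, so that Lemma~\ref{block} can replace the uniqueness of partitions.

The price is that $P_n$ is about $2d$ times as long as one of its blocks.  This does
not matter for Theorem~\ref{main}, but our argument does not recover the separate
results of~\cite{mv} on unique partitions and fundamental antichains.

\end{document}
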